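\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\no}[1]{\,{:}\,#1\,{:}\,}
\newcommand{\talpha}{\widetilde{\alpha}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\hrho}{\widehat{\rho}}

\begin{document}

\title{\bf A short proof of the timelike DOZZ formula under charge neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee constructed the correlation functions of timelike Liouville field theory under the charge neutrality condition, and showed that the $3$-point function is given by the timelike DOZZ formula. This paper gives a short proof of that theorem, for the same regularization and the same range of parameters. The complex Selberg integral is not assumed. The cutoffs are removed by the maximum principle, and the integral that remains is evaluated at three arbitrary points, starting from the joint density of two coefficients of a Gaussian random polynomial. The bound that removes the cutoffs also gives a short proof of Chatterjee's semiclassical limit.
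\newline
\newline
\noindent {\scriptsize {\it Key words and phrases.} Timelike Liouville theory, DOZZ formula, complex Selberg integral, Coulomb gas.}
\newline
\noindent {\scriptsize {\it 2020 Mathematics Subject Classification.} 81T40, 33B15, 60G15.}
\end{abstract}

\tableofcontents

\section{Introduction}
Liouville field theory originates in Polyakov's work on the bosonic string~\cite{polyakov}. Its $3$-point function was predicted by Dorn and Otto~\cite{do} and by Zamolodchikov and Zamolodchikov~\cite{zz}. Their prediction, the DOZZ formula, is now a theorem of Kupiainen, Rhodes and Vargas~\cite{krv}.

In the timelike theory the kinetic term has the opposite sign, and the $3$-point function is different. A formula for it was proposed by Schomerus~\cite{schomerus}, Zamolodchikov~\cite{zam}, and Kostov and Petkova~\cite{kp}. Harlow, Maltz and Witten~\cite{hmw} related it to the path integral, and Giribet~\cite{giribet} recovered it from a Coulomb gas calculation. On the rigorous side, Guillarmou, Kupiainen and Rhodes~\cite{gkr} treated a compactified model. Chatterjee~\cite{chatterjee} then constructed the non-compact theory under a charge neutrality condition and proved the timelike DOZZ formula there. For later developments, see~\cite{chatterjee26, cu}.

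The purpose of this paper is to give a simpler proof of Chatterjee's theorem, all the way from the regularized path integral to the final formula. The rest of this section recalls the model, states the results, and compares the proof with earlier ones.

\subsection{The action and the correlation functions}
Fix $b,\mu>0$, and put
\[
Q:=b-\frac1b,\qquad \Delta_\alpha:=\alpha(Q-\alpha),\qquad \chi:=\ln 4-1.
\]
Let $a$ be the area measure on the unit sphere $S^2\subseteq\R^3$. Stereographic projection $\sigma$ from the north pole carries $a$ to the measure $g(z)\,d^2z$ on $\C$, where $g(z):=4(1+|z|^2)^{-2}$. Formally, the timelike Liouville action of a field $\phi:S^2\to\R$ is
\[
I(\phi)=\frac1{4\pi}\int_{S^2}\bigl(\phi\,\Delta_{S^2}\phi+2Q\phi+4\pi\mu\no{e^{2b\phi}}\bigr)\,da,
\]
where the colons denote normal ordering. Take $\alpha_1,\ldots,\alpha_k\in\C$ and distinct $z_1,\ldots,z_k\in\C$, and let $x_j:=\sigma^{-1}(z_j)$. The $k$-point correlation function is the formal integral
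\[
C(\alpha;z;b;\mu)=A\int\prod_{j=1}^k\no{e^{2\alpha_j\phi(x_j)}}e^{-I(\phi)}\,\mathcal D\phi,
\qquad A:=\prod_{j=1}^k e^{\chi\alpha_j(b-\alpha_j)}g(z_j)^{-\Delta_{\alpha_j}}.
\]
Its rigorous definition, as a limit of regularized expectations, is recalled in Subsection~\ref{defsec}. Let
\[
w:=\frac1b\biggl(Q-\sum_{j=1}^k\alpha_j\biggr).
\]
Charge neutrality means that $w$ is a positive integer. We call $\alpha$ {\it admissible} if, in addition, $\Re(\alpha_j)>-1/(2b)$ for every $j$.

\subsection{Main results}
The three theorems below are Theorems 1.3.1, 1.3.2 and 1.3.3 of~\cite{chatterjee}. Our contribution lies in the proofs, which use no result of that paper. The first theorem is a step towards the second.

\begin{thm}[Coulomb gas formula]\label{kthm}
Let $k\ge3$ and let $\alpha$ be admissible. Then the limit defining $C$ exists, and
\begin{align*}
C(\alpha;z;b;\mu)&=\frac{(-\mu)^w}{w!}(4/e)^{1-1/b^2}\prod_{j<j'}|z_j-z_{j'}|^{4\alpha_j\alpha_{j'}}\\
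&\qquad\cdot\int_{\C^w}\prod_{j=1}^k\prod_{l=1}^w|z_j-t_l|^{4b\alpha_j}\prod_{l<l'}|t_l-t_{l'}|^{4b^2}\,d^2t_1\cdots d^2t_w.
\end{align*}
\end{thm}

For the main theorem, let $\gamma(x):=\Gamma(x)/\Gamma(1-x)$, and let $\Upsilon_b$ be the entire function of~\cite{do, zz}. With $q:=b+1/b$, it is given in the strip $0<\Re(x)<q$ by
\[
\Upsilon_b(x)=\exp\int_0^\infty\biggl(\Bigl(\frac q2-x\Bigr)^2e^{-\tau}-\frac{\sinh^2((\frac q2-x)\frac\tau2)}{\sinh(\frac{b\tau}2)\sinh(\frac\tau{2b})}\biggr)\frac{d\tau}\tau,
\]
so it has no zeros there. The only other property that we need is the shift relation~\cite{zz}
\begin{equation}\label{shift}
\Upsilon_b(x+b)=\gamma(bx)\,b^{1-2bx}\,\Upsilon_b(x).
\end{equation}

\begin{thm}[Timelike DOZZ formula]\label{dozzthm}
Let $k=3$, and put $\Delta_{jj'}:=2\Delta_{\alpha_j}+2\Delta_{\alpha_{j'}}-\sum_{l=1}^3\Delta_{\alpha_l}$. For admissible $\alpha$ and distinct $z_1,z_2,z_3\in\C$,
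\begin{align}
C(\alpha;z;b;\mu)&=e^{-i\pi w}(-\pi\mu\gamma(-b^2))^w(4/e)^{1-1/b^2}\,b^{2b^2w+2w}\,\frac{\Upsilon_b(bw+b)}{\Upsilon_b(b)}\notag\\
&\qquad\cdot\prod_{j=1}^3\frac{\Upsilon_b(2\alpha_j+bw+1/b)}{\Upsilon_b(2\alpha_j+1/b)}\prod_{j<j'}|z_j-z_{j'}|^{2\Delta_{jj'}}.\label{dozz}
\end{align}
For each positive integer $w<1+(2b^2)^{-1}$, the function $C$ has a unique meromorphic continuation from the admissible triples to $\{\alpha\in\C^3:\alpha_1+\alpha_2+\alpha_3=Q-bw\}$. This continuation is given by \eqref{dozz} whenever $\Upsilon_b(2\alpha_j+1/b)\ne0$ for $j=1,2,3$.
\end{thm}

Meromorphic continuation is also how $C$ is defined for non-admissible triples in \cite[Subsection 4.4]{chatterjee}. If $b^2$ is an integer, the hypotheses force $w=1$, and the factor $\gamma(-b^2)\Upsilon_b(2b)/\Upsilon_b(b)$ has the form $\infty\cdot0$. It is then read as $-b^{-3-2b^2}$, which is its value for all other $b$.

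The proof in~\cite{chatterjee} has four stages. The cutoffs are removed using estimates for Legendre series. The point $z_3$ is sent to infinity by a uniform integrability argument. The complex Selberg integral of Dotsenko and Fateev~\cite{df} and Aomoto~\cite{aomoto} is quoted. Finally, general $z_1,z_2,z_3$ are restored by proving $\mathrm{SL}(2,\C)$-covariance and taking a second limit.

The shortest derivation of the complex Selberg integral that we know is that of Fateev and Litvinov~\cite{fl}. It evaluates a double integral in two ways, as Anderson~\cite{anderson} did for the real Selberg integral, and it takes as input an identity of Baseilhac and Fateev~\cite{bf}. Neretin~\cite{neretin} gives a complete proof along these lines, passing through the complex beta integral, the complex Dirichlet integral and two Cauchy determinants. Derkachov and Manashov~\cite[Section 6]{dm} prove the Baseilhac--Fateev identity by changing variables from the roots of a polynomial to its coefficients. For other local fields, see Fu and Zhu~\cite{fz}.

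We keep the double integral of Anderson and Fateev--Litvinov, the change of variables of~\cite{dm}, and the expansion in $\mu$ and conversion to $\Upsilon_b$ from~\cite{giribet, chatterjee}. The simplifications are as follows.
\begin{itemize}
\item The required case of the Baseilhac--Fateev identity is read off from the density of one Gaussian random polynomial. Neither the complex beta integral nor the complex Dirichlet integral is needed. The device of writing powers as mixtures of Gaussians is classical for the star-triangle relation~\cite{symanzik}; we have not seen the random polynomial argument elsewhere.
\item That argument delivers the identity with all points finite, so the induction runs at the given $z_1,z_2,z_3$ and produces the dependence on them together with the constant. The limit $z_3\to\infty$, the covariance theorem and the second limit all drop out.
\item The regularized Green's function is the harmonic extension of the true one. One application of the maximum principle therefore replaces the Legendre estimates.
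\end{itemize}

The last of these also shortens the proof of the semiclassical limit, which we include as a supplement. Define
\begin{equation}\label{gdef}
G(x,y):=\frac\chi2-\ln\|x-y\|,\qquad x,y\in S^2.
\end{equation}
Let $\tmu>0$, and let $\talpha_1,\ldots,\talpha_k>-1/2$ be real numbers with $\beta:=-1-\sum_j\talpha_j>0$. Put $h:=4\sum_j\talpha_jG(x_j,\cdot)$. Let $\mathcal P'$ be the set of probability densities $\rho$ on $(S^2,a)$ with $\int\rho\ln\rho\,da<\infty$. For $\rho\in\mathcal P'$, let
\[
G\rho(x):=\int G(x,y)\rho(y)\,da(y),\qquad R(\rho):=\int\rho\,G\rho\,da,
\]
\[
S(\rho):=\int h\rho\,da+2\beta R(\rho)+\int\rho\ln\rho\,da.
\]
These are finite, since the inequality $\rho|G|\le\rho\ln\rho+e^{|G|}$ shows that $G\rho$ is bounded.

\begin{thm}[Semiclassical limit]\label{semithm}
The functional $S$ has a minimizer $\hrho\in\mathcal P'$, unique up to null sets. Let $b_n:=\sqrt{\beta/(n-1)}$. With the logarithm of $(-1)^w$ taken to be $-i\pi w$,
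\begin{align*}
\lim_{n\to\infty}\frac1n\log C(\talpha/b_n;z;b_n;\tmu/b_n^2)
&=1+\ln\frac{\tmu}\beta-i\pi+\frac1\beta\sum_{j=1}^k\bigl(\talpha_j(1+\talpha_j)\ln g(z_j)-\chi\talpha_j^2\bigr)\\
&\qquad-\frac4\beta\sum_{j<j'}\talpha_j\talpha_{j'}G(x_j,x_{j'})-S(\hrho).
\end{align*}
\end{thm}

\subsection{The regularized path integral}\label{defsec}
We use the definition of~\cite[Subsection 1.4]{chatterjee} without change. It involves finitely many Gaussian variables of variance $-1$. The expectation of an entire function of such variables is defined by substituting $iZ$ for each of them, where $Z\sim N(0,1)$, and we make this substitution from the start.

Let $Y_{lm}$, for $l\ge0$ and $|m|\le l$, be the orthonormal real spherical harmonics, so that $\Delta_{S^2}Y_{lm}=-l(l+1)Y_{lm}$. Let $Z_{lm}$ be i.i.d.\ $N(0,1)$ random variables. For $\epsilon>0$, $\lambda\in(0,1)$ and $L\ge1$, put
\[
D:=\frac{iZ_{00}}{\sqrt{8\pi\epsilon}},\qquad X(x):=i\sum_{l=1}^L\sum_{m=-l}^l\sqrt{\frac{2\pi\lambda^l}{l(l+1)}}\,Z_{lm}Y_{lm}(x),
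\]
\[
G_{\lambda,L}(x,y):=-\E(X(x)X(y))=\sum_{l=1}^L\sum_{m=-l}^l\frac{2\pi\lambda^l}{l(l+1)}Y_{lm}(x)Y_{lm}(y).
\]
Let $\no{e^{2\alpha X(x)}}$ denote $e^{2\alpha X(x)+2\alpha^2G_{\lambda,L}(x,x)}$, and let $M:=\int\no{e^{2bX(x)}}da(x)$. Then
\begin{equation}\label{regdef}
C_{\epsilon,\lambda,L}:=A\,\E\biggl[\exp\bigl(-2bwD-\mu e^{2bD}M\bigr)\prod_{j=1}^k\no{e^{2\alpha_jX(x_j)}}\biggr],
\end{equation}
and for admissible $\alpha$,
\[
C(\alpha;z;b;\mu):=\lim_{\lambda\uparrow1}\,\lim_{L\to\infty}\,\lim_{\epsilon\to0}C_{\epsilon,\lambda,L}.
\]

\section{A Gaussian evaluation of Coulomb integrals}
This section evaluates the integral in Theorem~\ref{kthm} when $k=3$. For a tuple $u$ of complex numbers, write
\[
V(u):=\prod_{j<j'}|u_j-u_{j'}|,\qquad d_j(u):=\prod_{j'\ne j}|u_j-u_{j'}|,
\]
so that $\prod_jd_j(u)=V(u)^2$. Let $\nu_n$ be Lebesgue measure on $\C^n$ divided by $n!\,\pi^n$.

\subsection{The basic identity}
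The following is a case of the Baseilhac--Fateev identity~\cite{bf}, written with no point at infinity. For $n=1$ it is the star-triangle relation.

\begin{prop}\label{basic}
Let $n\ge1$, and let $u_1,\ldots,u_{n+2}\in\C$ be distinct. Let the weights $c_1,\ldots,c_{n+2}\in\C$ have positive real parts and sum to $1$. Then
\begin{equation}\label{basiceq}
\int_{\C^n}V(t)^2\prod_{j=1}^{n+2}\prod_{l=1}^n|u_j-t_l|^{2c_j-2}\,d\nu_n(t)=\prod_{j=1}^{n+2}\gamma(c_j)\,d_j(u)^{2c_j-1},
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
Write $d_j=d_j(u)$, and let $\ell_j(x):=\prod_{j'\ne j}(x-u_{j'})$. The determinant of the coefficient matrix of the $\ell_j$ has modulus $V(u)$. Indeed, multiplying this matrix by the Vandermonde matrix of $u$ gives the diagonal matrix $(\ell_j(u_{j'}))$, whose determinant has modulus $V(u)^2$.

Up to sign, the derivatives of $P(x):=\prod_l(x-t_l)$ with respect to the $t_l$ are the analogous polynomials formed from $t$. So the holomorphic map $t\mapsto P$ has real Jacobian $V(t)^2$. Outside a null set it is $n!$-to-one onto the monic polynomials of degree $n$. The left side of \eqref{basiceq} therefore equals
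\[
B:=\pi^{-n}\int\prod_j|P(u_j)|^{2c_j-2}\,dP,
\]
where $dP$ is Lebesgue measure on the $n$ lower coefficients of $P$.

Let $p_v(\xi):=(\pi v)^{-1}e^{-|\xi|^2/v}$ be the complex Gaussian density of variance $v$. Fix $s\in(0,\infty)^{n+2}$, take independent $\xi_j$ with densities $p_{s_j}$, and consider the random polynomial
\[
F:=\sum_{j=1}^{n+2}\xi_j\ell_j.
\]
Since $|F(u_j)|=d_j|\xi_j|$, its coefficients form a nondegenerate complex Gaussian vector with density $V(u)^{-2}\prod_jp_{s_j}(F(u_j)/d_j)$. The coefficient of $x^{n+1}$ is $\sum_j\xi_j$, which has density $p_r$ with $r:=\sum_js_j$. Given that this coefficient is zero, the coefficient of $x^n$ has density $p_{v(s)}$ for some $v(s)>0$. We will not need the value of $v(s)$, only that it is homogeneous of degree one in $s$, as the whole covariance matrix is.

Now $F$ is monic of degree $n$ exactly when these two coefficients are $0$ and $1$. Their joint density at $(0,1)$ is thus
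\begin{equation}\label{twoways}
V(u)^{-2}\int\prod_jp_{s_j}(P(u_j)/d_j)\,dP=p_r(0)\,p_{v(s)}(1)=\frac{e^{-1/v(s)}}{\pi^2\,r\,v(s)}.
\end{equation}
Integrate \eqref{twoways} against $\prod_js_j^{c_j-1}\,ds$. For $\Re(c)<1$ and $\xi\neq0$ we have
\[
\int_0^\infty v^{c-1}p_v(\xi)\,dv=\pi^{-1}\Gamma(1-c)|\xi|^{2c-2},
\]
so the left side becomes $\pi^{-2}B\prod_j\Gamma(1-c_j)d_j^{1-2c_j}$. On the right, write $s=r\omega$ with $\omega$ in the unit simplex, so that $ds=r^{n+1}\,dr\,d\omega$, where $d\omega=d\omega_1\cdots d\omega_{n+1}$. Because $\sum_jc_j=1$, we obtain
\[
\frac1{\pi^2}\int\prod_j\omega_j^{c_j-1}\biggl(\int_0^\infty\frac{e^{-1/(rv(\omega))}}{r^2\,v(\omega)}\,dr\biggr)d\omega=\frac1{\pi^2}\prod_j\Gamma(c_j).
\]
Here the inner integral is $1$ whatever $v(\omega)$ may be, and the outer one is the normalizing constant of the ordinary Dirichlet distribution. Comparing the two sides gives \eqref{basiceq}.

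For real weights all integrands are nonnegative, and Tonelli's theorem justifies the calculation. For complex weights, the real case applied to $\Re(c_j)$ gives absolute convergence, and Fubini's theorem applies.
\end{proof}

\subsection{The complex Selberg integral at three finite points}
Fix $\theta>0$ and a triple $z$ of distinct complex numbers. For $j=1,2,3$, put
\[
W_j(t):=\prod_l|z_j-t_l|,\qquad f_j(c):=\gamma(c)\,d_j(z)^{2c-1},
\]
and define
\[
J_n(c_1,c_2,c_3):=\int_{\C^n}V(t)^{4\theta}\prod_{j=1}^3W_j(t)^{2c_j-2}\,d\nu_n(t).
\]
We evaluate $J_n$ by running the recursion of~\cite{anderson, fl} with $z_3$ kept finite.

\begin{prop}\label{selberg}
Let $n\ge1$. Suppose that $c_1,c_2,c_3$ have positive real parts and $c_1+c_2+c_3+2(n-1)\theta=1$. Then $J_n$ converges absolutely, and
\[
J_n(c_1,c_2,c_3)=\prod_{m=2}^n\frac{\gamma(m\theta)}{\gamma(\theta)}\,\prod_{j=1}^3\prod_{m=0}^{n-1}f_j(c_j+m\theta).
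\]
\end{prop}

\begin{proof}
For $n=1$ this is Proposition~\ref{basic}. Let $n\ge2$, so that $n\theta\le2(n-1)\theta<1$. Put $c_3':=c_3+(n-1)\theta$. For $t\in\C^n$ and $y\in\C^{n-1}$, let
\begin{align*}
\Phi(t,y)&:=V(t)^2\,V(y)^2\prod_{l=1}^n\prod_{m=1}^{n-1}|t_l-y_m|^{2\theta-2}\\
&\qquad\cdot W_1(t)^{2c_1-2}\,W_2(t)^{2c_2-2}\,W_3(t)^{2c_3'-2}\,W_3(y)^{-2n\theta}.
\end{align*}
We integrate $\Phi$ in both orders. Note that on the right side of \eqref{basiceq}, each distance $|u_j-u_{j'}|$ has exponent $2(c_j+c_{j'}-1)$.

To integrate in $y$, use \eqref{basiceq} with the points $(t_1,\ldots,t_n,z_3)$ and the weights $(\theta,\ldots,\theta,1-n\theta)$. The factors involving $y$ integrate to $\gamma(\theta)^n\gamma(1-n\theta)V(t)^{4\theta-2}W_3(t)^{-2(n-1)\theta}$. Since $\gamma(1-x)=1/\gamma(x)$,
\[
\iint\Phi\,d\nu_{n-1}(y)\,d\nu_n(t)=\frac{\gamma(\theta)^n}{\gamma(n\theta)}\,J_n(c_1,c_2,c_3).
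\]
To integrate in $t$, use the points $(y_1,\ldots,y_{n-1},z_1,z_2,z_3)$ and the weights $(\theta,\ldots,\theta,c_1,c_2,c_3')$, which sum to $1$ by hypothesis. The factors involving $t$ integrate to
\begin{align*}
&\gamma(\theta)^{n-1}f_1(c_1)f_2(c_2)f_3(c_3')\,V(y)^{4\theta-2}\\
&\qquad\cdot W_1(y)^{2(c_1+\theta)-2}\,W_2(y)^{2(c_2+\theta)-2}\,W_3(y)^{2(c_3+n\theta)-2}.
\end{align*}
Multiply this by $V(y)^2W_3(y)^{-2n\theta}$, integrate in $y$, and compare the two answers:
\[
J_n(c_1,c_2,c_3)=\frac{\gamma(n\theta)}{\gamma(\theta)}\,f_1(c_1)\,f_2(c_2)\,f_3(c_3+(n-1)\theta)\,J_{n-1}(c_1+\theta,c_2+\theta,c_3).
\]
The triple on the right satisfies the hypothesis for $n-1$, so the formula follows by induction. As before, the exchange of integrals holds for real $c_j$ by Tonelli's theorem, and then for complex $c_j$ by Fubini's theorem.
\end{proof}

\section{Correlation functions under charge neutrality}
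We now remove the cutoffs in \eqref{regdef}, transfer the result to the plane, and apply Proposition~\ref{selberg}.

\subsection{The Coulomb gas on the sphere}
It is convenient to treat the $w$ integration points as further insertions. So we put $\alpha_{k+1}=\cdots=\alpha_{k+w}:=b$, which makes $\alpha_1+\cdots+\alpha_{k+w}=Q$.

\begin{prop}\label{sphere}
For admissible $\alpha$, the limit defining $C$ exists and equals
\begin{equation}\label{sphereeq}
\frac{(-\mu)^w}{w!}A\int_{(S^2)^w}\prod_{1\le j<j'\le k+w}e^{-4\alpha_j\alpha_{j'}G(x_j,x_{j'})}\,da(x_{k+1})\cdots da(x_{k+w}).
\end{equation}
\end{prop}

We use the following textbook facts about the Poisson kernel of the unit ball~\cite[Chapters 1 and 5]{abr}. For $0<\lambda<1$,
\[
K_\lambda(x,y):=\frac{1-\lambda^2}{4\pi\|\lambda x-y\|^3}=\sum_{l=0}^\infty\sum_{m=-l}^l\lambda^lY_{lm}(x)Y_{lm}(y),
\]
the series converges uniformly on $S^2\times S^2$, and $K_\lambda(x,\cdot)$ is a probability density. Write $K_\lambda f(x):=\int K_\lambda(x,y)f(y)\,da(y)$. If $f$ is continuous, then $K_\lambda f(x)$ is the value at $\lambda x$ of the harmonic extension of $f$, and $K_\lambda f\to f$ uniformly as $\lambda\uparrow1$. If $f$ is only integrable, the convergence holds at its continuity points.

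We also need the chordal distance formula $\|x-y\|=g(z)^{1/4}g(z')^{1/4}|z-z'|$, where $z=\sigma(x)$ and $z'=\sigma(y)$. By \eqref{gdef}, it says that
\begin{equation}\label{gplane}
G(x,y)=-\ln|z-z'|-\tfrac14(\ln g(z)-\chi)-\tfrac14(\ln g(z')-\chi).
\end{equation}

\begin{lmm}\label{kernel}
As $L\to\infty$, $G_{\lambda,L}$ converges uniformly to $G_\lambda(x,y):=K_\lambda[G(\cdot,y)](x)$. Moreover, $G_\lambda\to G$ off the diagonal as $\lambda\uparrow1$, and
\begin{equation}\label{sandwich}
-\tfrac12\le G_\lambda\le G-\tfrac12\ln\lambda.
\end{equation}
\end{lmm}

\begin{proof}
In the coordinate $z$ we have $\Delta_{S^2}=g^{-1}\Delta$ and $\Delta\ln g=-2g$, so \eqref{gplane} gives $\Delta_{S^2}G(\cdot,y)=\frac12-2\pi\delta_y$. Testing against $Y_{lm}$, we get
\[
\int G(x,y)Y_{lm}(x)\,da(x)=\frac{2\pi}{l(l+1)}Y_{lm}(y),\qquad l\ge1.
\]
For $l=0$ this integral is zero, because $\|x-y\|^2/4$ is uniform on $[0,1]$ when $x$ is uniform on $S^2$. Integrating the series for $K_\lambda$ against $G(\cdot,y)$ now proves the first claim. The convergence to $G$ follows, and so does the lower bound, since $G\ge-\frac12$.

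For the upper bound, let $\delta>0$ and $f_\delta(\eta):=\frac\chi2-\frac12\ln(\|\eta-y\|^2+\delta)$ for $\eta\in\R^3$. Its Laplacian is $-(\|\eta-y\|^2+3\delta)/(\|\eta-y\|^2+\delta)^2<0$. By the maximum principle, $K_\lambda f_\delta(x)\le f_\delta(\lambda x)$. Letting $\delta\downarrow0$ gives $G_\lambda(x,y)\le\frac\chi2-\ln\|\lambda x-y\|$ by monotone convergence. Finally, $\|\lambda x-y\|^2=(1-\lambda)^2+\lambda\|x-y\|^2\ge\lambda\|x-y\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Since $D$ and $X$ are purely imaginary, $|e^{2bD}|=1$ and $|M|$ is bounded by a constant that does not depend on $\epsilon$. We may therefore expand \eqref{regdef} in powers of $\mu$. By the independence of $D$ and $X$,
\[
C_{\epsilon,\lambda,L}=A\sum_{n=0}^\infty\frac{(-\mu)^n}{n!}\,e^{-b^2(n-w)^2/(4\pi\epsilon)}\,\E\biggl[M^n\prod_{j=1}^k\no{e^{2\alpha_jX(x_j)}}\biggr],
\]
and the series is dominated uniformly in $\epsilon$. As $\epsilon\to0$, it converges to its term with $n=w$. The Gaussian moment generating function gives
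\[
\E\prod_{j=1}^{k+w}\no{e^{2\alpha_jX(x_j)}}=\prod_{1\le j<j'\le k+w}e^{-4\alpha_j\alpha_{j'}G_{\lambda,L}(x_j,x_{j'})},
\]
so that term is \eqref{sphereeq} with $G_{\lambda,L}$ in place of $G$. By uniform convergence, letting $L\to\infty$ replaces $G_{\lambda,L}$ by $G_\lambda$.

Now let $\frac12\le\lambda<1$, and apply \eqref{sandwich} to each factor of the integrand. The factors with $j,j'\le k$ or $j,j'>k$ are bounded uniformly in $\lambda$. A factor with $j\le k<j'$ is bounded by a constant times $1+\|x_j-x_{j'}\|^{4b\Re(\alpha_j)}$. The product of these bounds is integrable, because $x_1,\ldots,x_k$ are distinct and $4b\Re(\alpha_j)>-2$. Dominated convergence as $\lambda\uparrow1$ gives \eqref{sphereeq}.
\end{proof}

\subsection{The Coulomb gas on the plane}
\begin{proof}[Proof of Theorem \ref{kthm}]
Put $z_j:=\sigma(x_j)$ for $j>k$ as well. Since the $k+w$ charges sum to $Q$, we have $\alpha_j\sum_{j'\ne j}\alpha_{j'}=\Delta_{\alpha_j}$. So by \eqref{gplane}, the integrand in \eqref{sphereeq} is
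\[
\prod_{1\le j<j'\le k+w}|z_j-z_{j'}|^{4\alpha_j\alpha_{j'}}\,\prod_{j=1}^{k+w}\bigl(e^{-\chi}g(z_j)\bigr)^{\Delta_{\alpha_j}}.
\]
For $j\le k$, the power of $g(z_j)$ cancels the one in $A$. For $j>k$, we have $\Delta_b=-1$, and $g(z_j)^{-1}da(x_j)=d^2z_j$. The total exponent of $e^\chi=4/e$, including the contribution of $A$, is
\[
\sum_{j=1}^k\bigl(\alpha_j(b-\alpha_j)-\Delta_{\alpha_j}\bigr)+w=\frac1b\sum_{j=1}^k\alpha_j+w=\frac Qb=1-\frac1{b^2}.
\]
Renaming $z_{k+l}$ as $t_l$ gives the theorem.
\end{proof}

\subsection{Proof of the timelike DOZZ formula}
\begin{proof}[Proof of Theorem \ref{dozzthm}]
Put $\theta:=b^2$ and $c_j:=1+2b\alpha_j$. The definition of $w$ becomes
\begin{equation}\label{neutral}
c_1+c_2+c_3+2(w-1)\theta=1,
\end{equation}
and the condition $\Re(\alpha_j)>-1/(2b)$ becomes $\Re(c_j)>0$. Thus admissibility is precisely the hypothesis of Proposition~\ref{selberg} with $n=w$. The integral in Theorem~\ref{kthm} is $w!\,\pi^wJ_w(c_1,c_2,c_3)$. When we insert its value, the total exponent of $|z_1-z_2|$ is
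\[
4\alpha_1\alpha_2+2w\bigl(c_1+c_2-1+(w-1)\theta\bigr)=4\alpha_1\alpha_2+2bw(\alpha_1+\alpha_2-\alpha_3)=2\Delta_{12},
\]
by \eqref{neutral} and $bw=Q-\alpha_1-\alpha_2-\alpha_3$. The other two pairs are symmetric. Hence
\begin{equation}\label{gammaform}
C=(-\pi\mu)^w(4/e)^{1-1/b^2}\prod_{m=2}^w\frac{\gamma(m\theta)}{\gamma(\theta)}\,\prod_{j=1}^3\prod_{m=0}^{w-1}\gamma(c_j+m\theta)\,\prod_{j<j'}|z_j-z_{j'}|^{2\Delta_{jj'}}.
\end{equation}

Suppose that $\theta$ is not an integer. Iterating \eqref{shift} gives
\[
\prod_{m=0}^{w-1}\gamma(c+m\theta)=b^{w(2c-1+(w-1)\theta)}\,\frac{\Upsilon_b(c/b+bw)}{\Upsilon_b(c/b)}.
\]
Use this for $c=\theta,c_1,c_2,c_3$. In each case $0<\Re(c/b)<b+1/b$, so the denominator is nonzero. By \eqref{neutral}, the four exponents of $b$ sum to $2w\theta-2w$. The factor that remains in \eqref{gammaform} is $\gamma(\theta)^{-w}=(-b^4\gamma(-b^2))^w$, and we obtain \eqref{dozz}. If $\theta$ is an integer, then $w=1$, and \eqref{shift} gives $\prod_j\gamma(c_j)=b^{-1}\prod_j\Upsilon_b(c_j/b+b)/\Upsilon_b(c_j/b)$. This turns \eqref{gammaform} into \eqref{dozz}, read as explained after the theorem.

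Lastly, fix a positive integer $w<1+(2\theta)^{-1}$. Equation \eqref{neutral} defines a copy of $\C^2$. The admissible triples form an open subset of it, which is nonempty because it contains the point with $c_1=c_2=c_3$. The right side of \eqref{dozz} is a ratio of entire functions on this $\C^2$, with denominator $\prod_j\Upsilon_b(2\alpha_j+1/b)$, and it agrees with $C$ on that open set. By the identity theorem, it is the unique meromorphic continuation of $C$.
\end{proof}

\section{The semiclassical limit}
This section proves Theorem~\ref{semithm}; it plays no part in the proof of Theorem~\ref{dozzthm}. By \eqref{sphereeq}, the problem is a mean field limit for a logarithmic gas. Limits of this kind go back to~\cite{clmp, kiessling}, and Berman~\cite{berman} discusses the sphere with weighted points. We use two standard devices from that subject: Onsager's smearing of charges~\cite{onsager}, and expansion of the energy around the equilibrium density, for which see~\cite{serfaty}. Lemma~\ref{kernel} already provides the smearing, so the partition of the sphere and the semicontinuity arguments of~\cite[Subsection 5.1]{chatterjee} are not needed.

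\subsection{The equilibrium density}
Since each $\talpha_j>-1/2$, we can fix $p>1$ such that $e^{-h}\in L^p(a)$.

\begin{lmm}\label{fixed}
There is a probability density $\hrho\in L^p(a)$ such that $U:=G\hrho$ is continuous and $\hrho=e^{-h-4\beta U-\kappa}$ for some $\kappa\in\R$. Moreover, there are numbers $\delta_\lambda$, tending to $0$ as $\lambda\uparrow1$, such that every probability measure $\tau$ on $S^2$ satisfies
\begin{equation}\label{tangent}
\iint G_\lambda\,d\tau\,d\tau\ge2\int U\,d\tau-R(\hrho)-\delta_\lambda.
\end{equation}
\end{lmm}

\begin{proof}
Let $\mathcal K\subseteq C(S^2)$ be the closed convex set of functions $f\ge-\frac12$ with $\int f\,da=0$. For $f\in\mathcal K$, let $\rho_f$ be the probability density proportional to $e^{-h-4\beta f}$. As $h$ and $f$ have mean zero, the normalizing constant is at least $4\pi$ by Jensen's inequality. Thus $\rho_f\le e^{2\beta}e^{-h}/(4\pi)$, and the $\rho_f$ are bounded in $L^p$. The functions $G(x,\cdot)$ are rotations of a single element of $L^{p/(p-1)}$, so they depend continuously on $x$ in that space. By H\"older's inequality, the functions $G\rho_f$ are uniformly bounded and equicontinuous. Hence $f\mapsto G\rho_f$ is a continuous map of $\mathcal K$ into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point $U$, and we take $\hrho:=\rho_U$.

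The kernel $G_\lambda$ is positive semidefinite, being the uniform limit of the $G_{\lambda,L}$. Apply this to the signed measure $d\tau-\hrho\,da$, and use $\int G_\lambda(\cdot,y)\hrho(y)\,da(y)=K_\lambda U$. The result is \eqref{tangent} with $\delta_\lambda:=3\|K_\lambda U-U\|_\infty$.
\end{proof}

\subsection{The limit of the correlation functions}
\begin{proof}[Proof of Theorem \ref{semithm}]
Take $\rho\in\mathcal P'$ and $d\tau=\rho\,da$ in \eqref{tangent}. Using \eqref{sandwich} and letting $\lambda\uparrow1$, we get $R(\rho)\ge2\int U\rho\,da-R(\hrho)$. Therefore
\[
S(\rho)\ge\int\rho\ln(\rho/\hrho)\,da-\kappa-2\beta R(\hrho),
\]
with equality for $\rho=\hrho$. The relative entropy on the right is positive unless $\rho=\hrho$ almost everywhere. So $\hrho$ is the unique minimizer, and $S(\hrho)=-\kappa-2\beta R(\hrho)$.

For $b=b_n$ and $\alpha_j=\talpha_j/b_n$, we have $w=n$, and $\alpha$ is admissible. With $\mu=\tmu/b_n^2$, Proposition~\ref{sphere} gives
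\begin{equation}\label{factor}
C=\frac{(-\tmu)^n}{n!\,b_n^{2n}}\,A\,\exp\biggl(-\frac4{b_n^2}\sum_{j<j'\le k}\talpha_j\talpha_{j'}G(x_j,x_{j'})\biggr)\mathcal Z_n,
\end{equation}
where
\[
\mathcal Z_n:=\int_{(S^2)^n}\exp\biggl(-\sum_lh(y_l)-\frac{2\beta}{n-1}\sum_{l\ne l'}G(y_l,y_{l'})\biggr)da(y_1)\cdots da(y_n).
\]
Jensen's inequality for the product density $\prod_l\hrho(y_l)$ gives $\ln\mathcal Z_n\ge-nS(\hrho)$.

For the reverse bound, fix $\lambda$ and let $\tau$ be the empirical measure of $y_1,\ldots,y_n$. Since $G_\lambda$ and $U$ are bounded, \eqref{sandwich} and \eqref{tangent} give
\begin{align*}
\frac1{n-1}\sum_{l\ne l'}G(y_l,y_{l'})&\ge n\iint G_\lambda\,d\tau\,d\tau+\frac n2\ln\lambda-O(1)\\
&\ge2\sum_lU(y_l)-n\bigl(R(\hrho)+\delta_\lambda-\tfrac12\ln\lambda\bigr)-O(1),
\end{align*}
where $O(1)$ depends on $\lambda$ but not on $n$ or the $y_l$. As $\int e^{-h-4\beta U}da=e^\kappa$, it follows that
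\[
\limsup_{n\to\infty}\frac1n\ln\mathcal Z_n\le\kappa+2\beta\bigl(R(\hrho)+\delta_\lambda-\tfrac12\ln\lambda\bigr).
\]
Letting $\lambda\uparrow1$, we conclude that $\frac1n\ln\mathcal Z_n\to-S(\hrho)$.

The other factors in \eqref{factor} give the remaining terms of the limit. Indeed, $nb_n^2\to\beta$, so $\frac1n\ln(n!\,b_n^{2n})\to\ln\beta-1$ by Stirling's formula, while
\[
\frac{\alpha_j(b_n-\alpha_j)}n\to-\frac{\talpha_j^2}\beta,\qquad-\frac{\Delta_{\alpha_j}}n\to\frac{\talpha_j(1+\talpha_j)}\beta.\qedhere
\]
\end{proof}

\end{document}
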